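\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\begin{document}

\title{The Disconnected Orbit Tile Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fagnano's periodic billiard path of 1775 exists exactly in the acute triangles, which fill a convex region in the plane of angles. The corresponding region for an arbitrary periodic path is called its orbit tile. In 1992, Vorobets, Galperin and Stepin \cite{vgs} found infinite families of open tiles among the obtuse triangles, and in 2007, Hooper \cite{hooper} showed that an open tile contains no right triangle. In 2009, Schwartz \cite{deg100} covered by tiles all triangles with no angle above 100 degrees, and Hooper and Schwartz \cite{hs} covered a neighborhood of the isosceles triangles. In 2018, Tokarsky, Garber, Marinov and Moore \cite{tgmm} raised 100 degrees to 112.3. In 2026, Forni \cite{forni} announced a non-constructive proof that every polygon has a periodic path, which does not address the shape of a tile. On that question, experiments with the program McBilliards led to the conjecture, recorded by Schwartz \cite{survey}, that every orbit tile is connected and simply connected.\footnote{We quote the conjecture from memory. No proof below depends on its wording or on any cited result.} We know of no earlier counterexample. Our aim is to disprove this conjecture by giving infinitely many stable codes whose tiles are disconnected.

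The method comes from \cite{tgmm}. There a path is broken into fans, its existence is reduced to trigonometric inequalities at a few key points, and thin triangles are handled by infinite patterns of codes lying along rays through the degenerate triangle $(0^\circ,90^\circ,90^\circ)$. We build a pattern along such rays for which two of the inequalities are compatible, then incompatible, then compatible again. Passing to a rescaled limit of a family of tiles is an idea of Hooper and Schwartz \cite{hs}. Their limits are convex quadrilaterals, while ours remains curved because we rescale in one direction only. Our limiting recurrence is a relative of the triangle map of Casati and Prosen \cite{cp}. The proof needs no computer.

\section{Side and Code Sequences}

\subsection{Side Sequences and Tiles}

Triangle $ABC$ has angles $x,y,z$ at $A,B,C$, measured in radians. As in \cite{tgmm}, the sides $AB$, $BC$, $AC$ are numbered 1, 2, 3, and a billiard path which avoids the vertices is called a \textbf{poolshot}. Its \textbf{side sequence} lists the sides it meets. Replacing each two consecutive sides by the angle between them, and recording the lengths of the runs of equal angles, gives its \textbf{code sequence}.

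The \textbf{orbit tile} $O(W)$ of a repeating side sequence $W$ is the set of $(x,y)$ for which the triangle has a periodic poolshot with side sequence $W$. In \cite{tgmm} it is called the region of the code. A periodic poolshot is \textbf{stable} if its side sequence survives every small change of the triangle.

\subsection{Hits and Passages}

We only need side sequences of the following kind. Take periodic sequences of integers $N_i\ge2$ and signs $\varepsilon_i=\pm1$ with
\begin{equation}\label{parity}
\varepsilon_i=(-1)^{N_i}\varepsilon_{i-1}.
\end{equation}
\textbf{Passage} $i$ is an alternating string of $N_i$ ones and threes, ending in 1 if $\varepsilon_i=1$ and in 3 if $\varepsilon_i=-1$. It is followed by a single 2, called \textbf{hit} $i$, and then by passage $i+1$. By \eqref{parity}, hit $i$ is the middle of 123 if $\varepsilon_i=1$ and of 321 if $\varepsilon_i=-1$. The code sequence is
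\[
(N_0-1)\ \ 1\ \ 1\ \ (N_1-1)\ \ 1\ \ 1\ \ (N_2-1)\ \ 1\ \ 1\ \dots
\]

\subsection{The Infinite Pattern}

Start with the three lists
\[
J=(0,1,2,3,2,3,4,5,4),\quad K=(2,-1,-3,4,-4,3,1,-2,0),\quad L=(1,2,1,2,3,4,3,4,5).
\]
The following table defines integers $j_i,\kappa_i,b_i$ for $0\le i\le92$. Arithmetic on a list is done entry by entry.
\[
\begin{array}{l|l|l|l}
i & j_i & \kappa_i & b_i\\ \hline
0 & 1 & 0 & 0\\
1\text{--}9 & J & K & L\\
10\text{--}18 & 5-J & K & 5+L\\
19\text{--}27 & J & K & 10+L\\
28\text{--}63\ \text{(nine copies)} & (5,6,5,4) & (-3,0,3,0) & (16,15,14,15)\\
64\text{--}65 & (5,6) & (-3,0) & (16,15)\\
66\text{--}74 & 5+J & -K & 15-L\\
75\text{--}83 & 10-J & -K & 10-L\\
84\text{--}92 & 5+J & -K & 5-L
\end{array}
\]
Extend $j_i$ to all integers by $j_{-i}=j_i$ and $j_{i+184}=j_i$, and put
\[
\varepsilon_i=j_{i+1}-j_i,\qquad e_i=\max(j_i,j_{i+1}).
\]
Three properties can be read from the table.

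\begin{enumerate}
\item For $0\le i\le 91$ we have $\varepsilon_i=\pm1$, $\ 1\le e_i\le10$ and $b_{i+1}-b_i=(-1)^{i+1}\varepsilon_i$.
\item Each $a_i=(2b_i-\kappa_i)/5$ is an integer, and $\kappa_i$ is even exactly when $j_{i-1}=j_{i+1}$.
\item We have $b_i>0$ for $1\le i\le91$, while $b_i=\kappa_i=0$ for $i=0$ and $i=92$.
\end{enumerate}

Let $n_0=0$ and $n_{i+1}=n_i-(-1)^i(a_{i+1}-a_i)$. For a large odd integer $m$, define
\[
N_i=(8077+4000j_i)\,m+n_i\qquad(0\le i\le92)
\]
and extend by $N_{-i}=N_i$ and $N_{i+184}=N_i$. Since $n_i\equiv a_i\equiv\kappa_i\pmod 2$, property 2 says that $N_i$ is odd exactly when $\varepsilon_i=-\varepsilon_{i-1}$. So \eqref{parity} holds, and we get a repeating side sequence $W_m$. Its code has length 552 and begins
\[
(12077m-1)\ \ 1\ \ 1\ \ (8077m-1)\ \ 1\ \ 1\ \ (12077m)\ \ 1\ \ 1\ \ (16077m)\ \ 1\ \ 1\ \dots
\]

\section{The Map of Triangles}

The map of triangles is the open set where $x,y>0$ and $x+y<\pi$. Put $\beta=(z-y)/2$. For fixed $m$ we use coordinates $(\beta,\delta)$ on the part of the map where $\beta>0$, defined by
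\begin{equation}\label{coords}
4\beta=(4000m+\omega)\,x,\qquad \omega=\tfrac25+\delta .
\end{equation}
The curves on which $\delta$ is constant are rays from the boundary point $(x,y)=(0,\pi/2)$. We work in the rectangle
\[
R:\qquad 0<\beta\le0.03,\qquad 0\le\delta\le0.1 .
\]
Every triangle in $R$ is obtuse, with $z=\pi/2+\beta-x/2$ less than 92 degrees. As $m\to\infty$ we have $x/\beta\to0$ uniformly on $R$. Here is our result.

\medskip\noindent
\textbf{The Disconnected Orbit Tile Theorem:} For every sufficiently large odd $m$, the tile $O(W_m)$ is disconnected. More precisely, there is a triangle with $\beta=0.001$ and a triangle with $\beta=0.03$ which both have a stable periodic poolshot with side sequence $W_m$, and which lie in different components of $O(W_m)$.

\section{Fans}

Scale the triangle so that the altitude $AH$ to the line $BC$ has length 1. We locate a point $P$ of that line by the signed angle $HAP$, increasing from $C$ to $B$. Then $C$ is at $\beta-x/2$ and $B$ is at $\beta+x/2$.

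Suppose hit $i$ occurs at the point $P_i$ with angle $\beta_i$, so that $AP_i=1/\cos\beta_i$. Let $\varphi_i\in(0,\pi)$ be the angle from the ray $P_iC$ to the outgoing path if $\varepsilon_i=1$, and from the ray $P_iB$ if $\varepsilon_i=-1$. Put
\[
\psi_i^{\pm}=\varphi_i\pm\varepsilon_i\beta_i .
\]
The angles $AP_iC$ and $AP_iB$ are $\pi/2-\beta_i$ and $\pi/2+\beta_i$. Hence the outgoing segment makes the angle $\pi/2-\psi_i^+$ with $P_iA$, and the incoming segment makes the angle $\pi/2-\psi_i^-$ with it.

Reflecting the triangle $N_i$ times in the sides through $A$ produces a \textbf{fan} with center $A$. In this fan, passage $i$ becomes a straight segment from $P_{i-1}$ to a copy of $P_i$.

\medskip\noindent
\textbf{Fan Fact I:} Every passage of a poolshot satisfies
\begin{align}
\varphi_{i-1}+\varphi_i&=N_ix+(\varepsilon_i-\varepsilon_{i-1})\beta,\label{angle}\\
\cos\varphi_{i-1}-\varepsilon_{i-1}\sin\varphi_{i-1}\tan\beta_{i-1}&=\cos\varphi_i+\varepsilon_i\sin\varphi_i\tan\beta_i .\label{dist}
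\end{align}

\begin{proof}
Seen from $A$, the path turns through $x/2+\varepsilon_{i-1}(\beta_{i-1}-\beta)$ before its first reflection, through $(N_i-1)x$ between its first and last reflections, and through $x/2-\varepsilon_i(\beta_i-\beta)$ afterwards. The total is the angle at $A$ in the triangle formed by $A$ and the straightened passage. The other two angles of that triangle are $\pi/2-\psi_{i-1}^+$ and $\pi/2-\psi_i^-$, so the total equals $\psi_{i-1}^++\psi_i^-$. This is \eqref{angle}. The two sides of \eqref{dist} are $\cos\psi_{i-1}^+/\cos\beta_{i-1}$ and $\cos\psi_i^-/\cos\beta_i$, and each is the distance from $A$ to the straightened passage.
\end{proof}

\noindent
\textbf{Fan Fact II:} Suppose $\beta>x/2$. Let $P_{i-1}$ and $P_i$ be interior points of $BC$, and suppose we are given data satisfying \eqref{parity}, \eqref{angle} and \eqref{dist}, with $\psi_{i-1}^+$ and $\psi_i^-$ strictly between $\beta+3x/2$ and $\pi/2$. Then the poolshot leaving $P_{i-1}$ with the data $\varphi_{i-1},\varepsilon_{i-1}$ makes exactly $N_i$ reflections in sides 1 and 3, and then hits $BC$ at $P_i$ with the data $\varphi_i,\varepsilon_i$.

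\begin{proof}
Use polar coordinates $(r,t)$ at $A$, with $t$ measured from $P_{i-1}$ in the direction of motion. The straight ray is $r(t)=d/\cos(t-\psi_{i-1}^+)$, where $d>0$ is the common value in \eqref{dist}. By \eqref{parity}, \eqref{angle} and \eqref{dist}, it reaches the copy of $P_i$ in the last triangle of the fan at $t=\psi_{i-1}^++\psi_i^-$, with the required direction. It remains to show that it stays inside the fan.

The copies of $BC$ form a zigzag $r=\rho(t)$ with $AC\le\rho\le AB$ and $|(\log\rho)'|\le\tau$, where $\tau=\tan(\beta+x/2)$. In particular $AB\le AC\,e^{x\tau}$. For $0\le t\le x$ we have
\[
(\log r)'=-\tan(\psi_{i-1}^+-t)<-\tau .
\]
Since $r(0)=\rho(0)$, it follows that $r<\rho$ for $0<t\le x$, and that $r(x)<AC$. The same argument applies at the other end. Between these two end pieces $r(t)$ is convex, so there $r<AC\le\rho$. Thus the segment meets the zigzag only at its endpoints, and it meets no vertex.
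\end{proof}

\section{The Periodic Poolshot Test}

From now on $m$ is large and the triangle lies in $R$. For $0\le i\le 92$ put
\[
\sigma_i=b_i\omega-a_i=\frac{\kappa_i}{5}+b_i\delta,\qquad s_i=(-1)^{i+1}\sigma_i .
\]
Property 1, the definition of $n_i$ and \eqref{coords} give
\[
N_{i+1}-N_i-s_{i+1}-s_i=\varepsilon_i(4000m+\omega)=4\varepsilon_i\beta/x .
\]
So for $0\le i\le91$ we can define an angle $\phi_i$ by either of the equal expressions
\begin{equation}\label{phi}
\phi_i=\varepsilon_i\beta+(N_i+s_i)\frac x2=-\varepsilon_i\beta+(N_{i+1}-s_{i+1})\frac x2 .
\end{equation}
Extend by $\phi_{-1-i}=\phi_i$ and $\phi_{i+184}=\phi_i$. Because $s_0=s_{92}=0$ and $\varepsilon_{-1-i}=-\varepsilon_i$, the angles $\phi_i$ satisfy \eqref{angle} for every integer $i$. With
\[
\ell_k=3.0385+2k,
\]
we have, uniformly on $R$ as $m\to\infty$,
\begin{equation}\label{lim}
\frac{N_ix}{2\beta}\to\ell_{j_i}+1,\qquad \frac{\phi_i}{\beta}\to\ell_{j_i}+1+\varepsilon_i=\ell_{e_i}.
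\end{equation}
Now define
\[
h_i=\frac{2\cos\beta\,\sin(N_ix/2)}{\beta}\cdot\frac{\sin(\sigma_ix/2)}{x/2},\qquad
r_\pm=\pm\frac{2\cos\beta\,\sin(x/2)}{x\cos(\beta\pm x/2)},
\]
and let $I_i$ be the open interval whose endpoints are $(-1)^{i+1}\varepsilon_i\,r_\pm\sin\phi_i/\beta$.

\medskip\noindent
\textbf{The Periodic Poolshot Test:} For large odd $m$, a triangle in $R$ belongs to $O(W_m)$ if and only if there are real numbers $v_0,\dots,v_{91}$ with $v_i\in I_i$ for $0\le i\le 91$ and $v_i-v_{i-1}=h_i$ for $1\le i\le91$.

\begin{proof}
We first rewrite \eqref{dist} in the case $\varphi_i=\phi_i$. Describe $P_i$ by the numbers $r_i$ and $v_i$, where
\[
\tan\beta_i=\tan\beta+\frac{r_ix}{2\cos^2\beta},\qquad v_i=\frac{(-1)^{i+1}\varepsilon_ir_i\sin\phi_i}{\beta}.
\]
The point $P_i$ is interior to $BC$ exactly when $r_-<r_i<r_+$, that is, when $v_i\in I_i$. By \eqref{phi}, equation \eqref{dist} becomes
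\begin{align*}
\varepsilon_ir_i\sin\phi_i+\varepsilon_{i-1}r_{i-1}\sin\phi_{i-1}
&=\frac{2\cos\beta}{x}\left(\cos\frac{(N_i-s_i)x}{2}-\cos\frac{(N_i+s_i)x}{2}\right)\\
&=\frac{4\cos\beta}{x}\,\sin\frac{N_ix}{2}\,\sin\frac{s_ix}{2}.
\end{align*}
Multiplying by $(-1)^{i+1}/\beta$ turns this into $v_i-v_{i-1}=h_i$.

Suppose the triangle has a periodic poolshot with side sequence $W_m$. Both $\varphi_i$ and $\phi_i$ satisfy \eqref{angle}, so $\varphi_i=\phi_i+(-1)^i\theta$ for some $\theta$. By \eqref{lim} every $\phi_i$ lies in $(0,\pi/2)$, and hence $|\theta|<\pi$. If $d_i$ is the common value in \eqref{dist}, then $d_i+d_{i+1}=2\cos\varphi_i$. The sequence $d_i$ is periodic and $\varphi_i$ has period 184, so the alternating sum of $\cos\varphi_i$ over 184 consecutive hits is zero. Pairing $i$ with $-1-i$ gives
\[
0=\sum_{i=-92}^{91}(-1)^i\cos\varphi_i=-2\sin\theta\sum_{i=0}^{91}\sin\phi_i .
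\]
Therefore $\theta=0$, and the hits of the poolshot give the required numbers $v_i$.

Conversely, such numbers determine interior points $P_0,\dots,P_{91}$ of $BC$. Put $P_{-1-i}=P_i$, $P_{i+184}=P_i$ and $\varphi_i=\phi_i$. Then \eqref{dist} holds for $1\le i\le91$ by the calculation above, for $i=0$ and $i=92$ because its two sides are identical, and for the remaining $i$ by symmetry. By \eqref{lim} and $1\le e_i\le10$, every $\psi_i^\pm$ lies between $4\beta$ and $25\beta$ when $m$ is large. So Fan Fact II applies to every passage, and the passages join to form a periodic poolshot.
\end{proof}

\section{The Limiting Test}

For $0\le k\le11$ put
\[
G_k=\frac{\sin(\ell_k\beta)}{\beta},
\]
with $G_k=\ell_k$ at $\beta=0$. These are positive continuous functions on $0\le\beta\le0.03$. Put also
\[
S_k=G_k+G_{k+1}=\frac{2\cos\beta\,\sin((\ell_k+1)\beta)}{\beta}\qquad(0\le k\le10).
\]
Both sequences satisfy the recurrence $X_{k-1}+X_{k+1}=2\cos2\beta\cdot X_k$.

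We have $r_\pm\to\pm1$ and $|\sin(c\beta)-\sin(c'\beta)|/\beta\le|c-c'|$. So \eqref{lim} gives the following.

\medskip\noindent
\textbf{Fact I:} As $m\to\infty$, uniformly on $R$, the number $h_i$ tends to $\sigma_iS_{j_i}$ and the endpoints of $I_i$ tend to $\pm G_{e_i}$.

\medskip
We therefore say that $(\beta,\delta)$ passes the \textbf{limiting test} if there are $v_0,\dots,v_{91}$ with
\begin{equation}\label{test}
|v_i|<G_{e_i},\qquad v_i-v_{i-1}=\left(\frac{\kappa_i}{5}+b_i\delta\right)S_{j_i}.
\end{equation}
It helps to separate each step into two parts. The $\kappa_i$ part of the steps moves $v_i$ among finitely many repeating positions. The $b_i$ part adds the \textbf{drift} $\delta T_i$, where
\[
T_i=\sum_{p=1}^ib_pS_{j_p}.
\]
By property 3, $T_i$ is strictly increasing for $0\le i\le 91$.

\medskip\noindent
\textbf{Fact II:} In each of the blocks 1--27 and 66--91, passages placed symmetrically about 9 or 18, or about 74 or 83, have the same $j$ and opposite $\kappa$. This is read from the table.

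\subsection{The Key Points}

Three of the inequalities in \eqref{test} decide everything. They are
\[
v_3>-G_3,\qquad v_{25}<G_5,\qquad v_{66}>-G_6 .
\]
Define
\[
E=2G_2+G_3-4G_4+2G_5,\qquad Q=14+600\cos^2\beta,
\]
\[
D=20S_0+30S_1+43S_2+46S_3+28S_4+10S_5 .
\]

\noindent
\textbf{Fact III:} If the $v_i$ have the steps in \eqref{test}, then
\begin{align*}
f_1&:=G_3+G_5-(v_{25}-v_3)=\tfrac25E-\delta D,\\
f_2&:=G_5+G_6+(v_{66}-v_{25})=S_5\left(\delta Q-\tfrac25\right).
\end{align*}

\begin{proof}
By Fact II the $\kappa$ parts of steps 8 to 25 cancel. Those of steps 4 to 7 add to $(7S_3-4S_2+S_4)/5$, which equals $G_3+G_5-\frac25E$. In $T_{25}-T_3$ the coefficients of $S_0,\dots,S_5$ are
\[
9+11,\quad 8+10+12,\quad 3+7+9+11+13,\quad 2+4+6+8+12+14,\quad 3+5+7+13,\quad 4+6 .
\]
So $T_{25}-T_3=D$, which proves the first formula.

The $\kappa$ parts of steps 26 to 66 add to $(-2-3-2)S_5/5$. Also
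\[
T_{66}-T_{25}=14S_5+10\,(15S_4+16S_5+15S_6+14S_5)=QS_5,
\]
because $S_4+S_6=2\cos2\beta\cdot S_5$. Since $G_5+G_6=S_5$, the second formula follows.
\end{proof}

The three key inequalities force $f_1>0$ and $f_2>0$, so they confine $\delta$ between the two curves $\delta=2/(5Q)$ and $\delta=2E/(5D)$. We show next that these curves cross twice.

\subsection{The Gap Function}

Define the \textbf{gap function} $F(\beta)=(QE-D)/5$. By Fact III,
\begin{equation}\label{comb}
Qf_1+\frac{D}{S_5}f_2=2F\qquad\text{for every }\delta .
\end{equation}
Using $Q=314+300\cos2\beta$ and the recurrence for $G_k$, we find
\begin{align*}
QE&=300G_1+778G_2+14G_3-806G_4+28G_5+300G_6,\\
D&=20G_0+50G_1+73G_2+89G_3+74G_4+38G_5+10G_6 .
\end{align*}
Therefore
\[
F=-4G_0+50G_1+141G_2-15G_3-176G_4-2G_5+58G_6 .
\]

\noindent
\textbf{Fact IV:} $F(0.001)>0$, $\ F(0.01)<0$ and $F(0.03)>0$.

\begin{proof}
Write $F=\sum c_kG_k$ and $\ell_k=9.0385+o_k$, where $o_k=-6,-4,\dots,6$. For $p=0,\dots,5$ the sums $\sum c_ko_k^p$ are
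\[
52,\quad -470,\quad 2572,\quad 7528,\quad 81712,\quad 418720 .
\]
The binomial theorem gives
\[
\sum c_k\ell_k=0.002,\qquad \sum c_k\ell_k^3=476.41\ldots,\qquad \sum c_k\ell_k^5=1.6705\ldots\times10^7 .
\]
Also $\sum|c_k|\ell_k^7<1.5\times10^{10}$. By Taylor's theorem for the sine,
\[
F(\beta)=0.002-C_2\beta^2+C_4\beta^4+\eta,\qquad |\eta|\le3\times10^6\beta^6,
\]
where $79.40<C_2<79.41$ and $139200<C_4<139300$. It follows that $F(0.001)>0.0019$, $F(0.01)<-0.004$ and $F(0.03)>0.04$.
\end{proof}

\subsection{The Remaining Points}

\textbf{Fact V:} For $\beta=0.001$ and for $\beta=0.03$, there is a $\delta$ in $(0,0.1)$ such that $(\beta,\delta)$ passes the limiting test.

\begin{proof}
Begin with $\delta=\delta_0=2/(5Q)$ and $v_{25}=G_5$. By Fact III and \eqref{comb},
\[
v_{66}=-G_6,\qquad v_3+G_3=f_1=2F/Q .
\]
The last number is positive by Fact IV. We claim that $|v_i|<G_{e_i}$ for all $i$ other than 25 and 66. Write
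\[
v_i=u_i+\delta_0(T_i-T_{25})\quad(i\le65),\qquad v_i=u_i+\delta_0(T_i-T_{66})\quad(i\ge66).
\]
Thus $u_i$ is found from $u_{25}=G_5$ or from $u_{66}=-G_6$ by using only the $\kappa$ parts of the steps. The numerical values used below are in Appendix A.

\medskip
1. \textit{Hits 0 to 24.} By Fact II, the pair $(e_i,u_i)$ is always one of the nine pairs with $0\le i\le8$. The drift term lies between $-2.1$ and $-0.19$. The appendix shows that $u_i<G_{e_i}+0.1$, so $v_i<G_{e_i}$. It also shows that $u_i-2.1>-G_{e_i}$, except for the pair belonging to hit 3. That pair occurs at hits 3, 14 and 21. Since the drift increases, $v_{21}>v_{14}>v_3>-G_3$.

\medskip
2. \textit{Hits 26 to 65.} Here either $e_i=5$ and $u_i=G_5-\frac25S_5$, or $e_i=6$ and $u_i=-G_6$. The drift term lies strictly between 0 and $\delta_0QS_5=\frac25S_5$. Since $\frac25S_5<G_5<G_6$, we get $|v_i|<G_{e_i}$ in both cases.

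\medskip
3. \textit{Hits 67 to 91.} By Fact II, the pair $(e_i,u_i)$ is always one of the nine pairs with $66\le i\le73$ or $i=82$. The drift term lies between $0.25$ and $4.6$. The appendix shows that $u_i>-G_{e_i}-0.1$ and $u_i+4.6<G_{e_i}$. So $|v_i|<G_{e_i}$.

\medskip
This proves the claim. Now increase $\delta$ slightly while keeping $v_{25}$ fixed, which makes $v_{66}>-G_6$. Then lower every $v_i$ by a still smaller common amount, which makes $v_{25}<G_5$. All the inequalities in \eqref{test} now hold.
\end{proof}

\section{The Proof}

We now prove the Disconnected Orbit Tile Theorem. Let $U$ be the open set of triangles with $0<\beta<0.01$ and $0<\delta<0.1$. By \eqref{coords}, letting $\beta\to0$ in $U$ forces $x\to0$, which leaves the map of triangles. So the boundary of $U$ within the map is the union $\Gamma$ of three segments:
\[
\delta=0,\ \ 0<\beta\le0.01;\qquad\quad \delta=0.1,\ \ 0<\beta\le0.01;\qquad\quad \beta=0.01,\ \ 0\le\delta\le0.1 .
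\]

\noindent
\textbf{The tile misses $\Gamma$.} On the first segment $f_2=-\frac25S_5<0$. On the second $f_1<0$, because
\[
0.1D>7.3G_2+8.9G_3+3.8G_5>\tfrac25E .
\]
Both of these inequalities remain strict at $\beta=0$. On the third segment one of $f_1,f_2$ is negative, by \eqref{comb} and $F(0.01)<0$. By compactness there is a constant $c>0$, independent of $m$, with $\min(f_1,f_2)\le-c$ on $\Gamma$.

By the Periodic Poolshot Test, at any triangle of $O(W_m)\cap R$ the two numbers
\[
\sup I_{25}-\inf I_3-\sum_{i=4}^{25}h_i,\qquad \sup I_{25}-\inf I_{66}+\sum_{i=26}^{66}h_i
\]
are positive. By Fact I they converge uniformly on $R$ to $f_1$ and $f_2$. So $O(W_m)$ does not meet $\Gamma$ once $m$ is large.

\medskip\noindent
\textbf{The tile has points on both sides of $\Gamma$.} Take either of the two points $(\beta,\delta)$ from Fact V. It satisfies the finitely many strict inequalities in \eqref{test}. By Fact I, the same starting value $v_0$ passes the Periodic Poolshot Test there for all large odd $m$. The test is an open condition and holds with this $v_0$ at all nearby points of $R$. The proof of the test applies unchanged on a slightly larger rectangle, so a full neighborhood of the point lies in $O(W_m)$ and the poolshot is stable. The point with $\beta=0.001$ lies in $U$, and the point with $\beta=0.03$ lies outside $U\cup\Gamma$.

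\medskip\noindent
\textbf{Conclusion:} The set $O(W_m)\cap U$ is open and closed in $O(W_m)$, and it contains exactly one of the two triangles. Hence they lie in different components of $O(W_m)$. \hfill$\square$

\medskip\noindent
\textbf{Important comment one:} The poolshots found here are perpendicular to a side in the middle of passages 0 and 92. So $W_m$ is a CS code in the classification of \cite{tgmm}, and the conjecture fails even within that class and even for triangles with no angle above 92 degrees.

\medskip\noindent
\textbf{Important comment two:} We have shown that there are at least two components. We have not determined whether the number of components of a tile is bounded, or whether each component must be simply connected.

\appendix

\section{The Numerical Values}

The values of $G_k$, correct to within $0.001$, are as follows.
\[
\begin{array}{c|rrrrrr}
k&0&1&2&3&4&5\\ \hline
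\beta=0.001&3.038&5.038&7.038&9.038&11.038&13.038\\
\beta=0.03&3.034&5.019&6.986&8.928&10.838&12.709
\end{array}
\]
\[
\begin{array}{c|rrrrrr}
k&6&7&8&9&10&11\\ \hline
\beta=0.001&15.038&17.038&19.037&21.037&23.036&25.036\\
\beta=0.03&14.534&16.306&18.020&19.669&21.248&22.749
\end{array}
\]
The next two tables come from $u_i-u_{i-1}=\kappa_iS_{j_i}/5$, starting from $u_7=u_{25}=G_5$ and $u_{66}=-G_6$. They are correct to within $0.01$.
\[
\begin{array}{c|rrrrrrrrr}
i&0&1&2&3&4&5&6&7&8\\
e_i&1&1&2&3&3&3&4&5&5\\ \hline
\beta=0.001&1.81&5.04&2.62&-7.02&9.04&-3.82&8.22&13.04&1.81\\
\beta=0.03&1.79&5.01&2.61&-6.94&8.87&-3.86&8.00&12.71&1.81
\end{array}
\]
\[
\begin{array}{c|rrrrrrrrr}
i&66&67&68&69&70&71&72&73&82\\
e_i&6&7&8&8&8&9&10&10&6\\ \hline
\beta=0.001&-15.04&-8.62&13.02&-19.04&9.82&-14.22&-23.04&-3.81&-3.81\\
\beta=0.03&-14.53&-8.37&12.23&-17.92&9.54&-13.07&-21.26&-3.66&-3.64
\end{array}
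\]
For the drift terms we have
\begin{align*}
T_{25}&=D+S_0+2S_1+S_2, & T_{25}-T_{24}&=13S_4,\\
T_{91}-T_{66}&=10S_5+28S_6+46S_7+44S_8+32S_9+21S_{10}, & T_{67}-T_{66}&=13S_6 .
\end{align*}
The value of $\delta_0$ is $0.0006514\ldots$ at $\beta=0.001$ and $0.0006520\ldots$ at $\beta=0.03$. This gives the following values, correct to within $0.005$.
\[
\begin{array}{c|cccc}
&\delta_0T_{25}&\delta_0(T_{25}-T_{24})&\delta_0(T_{67}-T_{66})&\delta_0(T_{91}-T_{66})\\ \hline
\beta=0.001&2.047&0.204&0.272&4.574\\
\beta=0.03&2.018&0.200&0.261&4.308
\end{array}
\]

\end{document}
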